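\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\hm}{\widehat{\mathfrak m}}
\newcommand{\bd}{\bar d}
\newcommand{\dz}{\,\frac{dz}{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
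\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudopotentials and non-local symmetries]
{Pseudopotentials and non-local symmetries of the Gelfand-Dickey and Drinfeld-Sokolov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Wahlquist-Estabrook prolongation problem, with no bound on the differential order,
for the Drinfeld-Sokolov equations of order at least two attached to a periodically graded simple
Lie algebra and a semisimple element of degree one. Near a generic point, the coverings of finite
rank of such an equation are classified by the actions of an explicit Lie algebra. We also prove
that every non-local symmetry is a sum of a higher flow, squared eigenfunction symmetries and a
Virasoro symmetry. As a consequence, every pseudopotential of a scalar or matrix $N$-th KdV equation
can be expressed through the eigenfunctions of the Lax operator, the dressing operator and the tau function.
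\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many constructions of soliton theory enlarge an equation by finitely many auxiliary unknowns,
whose $x$- and $t$-derivatives are prescribed functions of these unknowns and of the jets of the solution.
Eigenfunctions of a Lax operator, potentials of conservation laws, and the unknowns of Miura and
B\"acklund transformations all arise in this way. Wahlquist and Estabrook \cite{WE75} called such unknowns
\emph{pseudopotentials} and proposed a method to search for them. Krasil'shchik and Vinogradov \cite{KV89}
developed the geometry of the enlarged systems, called \emph{coverings}, and of the
\emph{non-local symmetries}, which are symmetries depending on pseudopotentials.

There is a large supply of these objects for the $N$-th KdV equations of Gelfand and Dickey \cite{GD76}
and for their Lie algebraic generalizations \cite{DS85,dGHM92}. For the matrix $N$-th KdV equations,
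studied by De Sole, Kac and Valeri \cite{DSKV15}, even the second Poisson structure is non-local.
The known symmetries include the Virasoro symmetries of \cite{OS86} and the loop algebra of squared
eigenfunctions \cite{GH93}. For KdV, all known symmetries were collected into four generating functions
in \cite{RS21}. All of them are built from the Lax pair, and the basic question is whether anything else exists.

Under the low order ansatz of \cite{WE75}, the coverings of the KdV equation were determined by
van Eck \cite{vE83}. Igonin \cite{Igo06} showed that coverings of arbitrary order are governed by
\emph{fundamental Lie algebras}, and computed these for the KdV and Krichever-Novikov equations up to
iterated central extensions. Igonin and Manno \cite{IM17,IM18} obtained descriptions up to nilpotent ideals
for the nonlinear Schr\"odinger equation, Landau-Lifshitz systems, and some scalar equations of orders
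$3$ and $5$. These computations use generators and relations and treat one equation at a time.
To our knowledge there was no such result for the $N$-th KdV equations in general, or for all members
of a hierarchy. Nor do we know of a proof, even for KdV, that the known non-local symmetries
exhaust those of all coverings.

Here we answer both questions for a class of equations which contains the modified Drinfeld-Sokolov
equations of all affine Kac-Moody algebras, the generalized nonlinear Schr\"odinger equations, and
the modified matrix $N$-th KdV equations. Let $\hg$ be the graded loop algebra of a simple Lie algebra
with an automorphism of finite order, and let $\hh\subset\hg$ be the centralizer of a semisimple element of
degree one. We fix any one equation of order $k\geq2$ in the corresponding hierarchy.
In Theorem \ref{thm:cov} we prove that, near a generic point, its coverings are classified by the actions
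on manifolds of the direct sum of Lie algebras
$$
\pi=\hg_{\geq0}\oplus\hh_{<0}\oplus\mb C\,.
$$
The summands correspond to the wave function, the formal wave function at infinity, and the tau function.
The pseudopotentials may satisfy arbitrary nonlinear analytic equations, involving $x$, $t$ and jets of any order.
In Theorem \ref{thm:sym} we prove that every symmetry in every covering is given by a single residue
formula, whose terms are the higher flows, the squared eigenfunctions and the Virasoro symmetries.
In Section \ref{sec:matrix} we use the Miura map of \cite{KW81} to transfer these results to the scalar and
matrix $N$-th KdV equations. Equations with an elliptic spectral parameter are not treated.

The method is to recover the Lax pair from the linearized equation. Following Johnson \cite{Joh69}, we view
the latter as a vector space $M$ over the skew field of rational pseudodifferential operators. Adding
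pseudopotentials changes $M$ only by extension of scalars. In Section \ref{sec:lin} we embed the rational
loops in $M$, using the description of jets as functions on a loop group \cite{FF95,EF97}, and we show that
the endomorphisms of $M$ are the rational functions of the spectral parameter.
As in the theory of formal symmetries \cite{MSS91}, we then linearize a given symmetry. This trivializes a
deformation of $M$, and hence a deformation of the Lax pair. Finally, a non-local form of the Helmholtz condition
decides which elements of $M$ can occur in the differential of a pseudopotential.

\section{Preliminaries}\label{sec:pre}

\subsection{Coverings and non-local symmetries}

We work in the complex analytic category. Let $\mc V=\mb C[q_i^{(j)}\mid 1\leq i\leq n,\ j\geq0]$, and consider
an evolution equation for $q=(q_1,\dots,q_n)$ with right-hand side in $\mc V^n$.
Let $\mc E$ be the space with coordinates $x,t,q_i^{(j)}$, and let $D_x,D_t$ be the total derivatives on it.
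The index $\alpha$ always takes the two values $x$ and $t$. Each function or open set under consideration
involves only finitely many coordinates.

\begin{definition}[\cite{KV89}]
A \emph{covering} of rank $r$ is a connected open set $\mc N\subset\mc E\times Z$, where $Z$ is a manifold of
dimension $r<\infty$, with two commuting vector fields $\partial_\alpha=D_\alpha+A^\alpha$, where the $A^\alpha$ are
holomorphic and tangent to $Z$. Local coordinates $w_1,\dots,w_r$ on $Z$ are called \emph{pseudopotentials}.
A \emph{morphism} of coverings is a holomorphic map over $\mc E$ which intertwines the $\partial_\alpha$.
\end{definition}

We write $\partial=\partial_x$. We denote by $K$ the field of meromorphic functions on $\mc N$, and by $C\subset K$ the
field of \emph{first integrals}, that is, of functions killed by both $\partial_\alpha$.
A \emph{symmetry} on $\mc N$ (a shadow, in the language of \cite{KV89}) is a solution $v\in K^n$ of the linearized equation.
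Equivalently, the derivation $\partial_v=\sum(\partial^jv_i)\,\partial/\partial q_i^{(j)}:\mc V\to K$ commutes with $\partial_t$.

To \emph{shrink} $\mc N$ is to replace it by a non-empty connected open subset. To \emph{enlarge} it is to add finitely many
pseudopotentials, possibly after shrinking. Both operations replace $K$ by an extension, for which we usually keep
the same letter. A \emph{tower} is an infinite sequence of enlargements without shrinking; its field $K$ is the union of
the fields of its stages. A relation among finitely many functions on a tower holds at a finite stage.

\subsection{The module of Cartan forms}\label{sub:cartan}

A \emph{differential module} is a $K$-vector space with commuting operators $\partial_x,\partial_t$ satisfying the Leibniz rule.
An element is \emph{horizontal} if they kill it, and a $K$-linear map is horizontal if it commutes with them.
The ring $K[\partial]$ is a left and right principal ideal domain, with skew field of fractions
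$K(\partial)\subset K((\partial^{-1}))$. Its finitely generated torsion-free modules are free.
Unless we say otherwise, torsion means torsion over $K[\partial]$.

Let $\Omega_K$ be the space of $1$-forms which vanish on $\partial_x$ and $\partial_t$. It is a differential module under the
Lie derivatives. We denote by $d$ the vertical differential, so that the de Rham differential is
$d+dx\wedge\partial_x+dt\wedge\partial_t$. It commutes with the $\partial_\alpha$. The submodule
$\Omega=\bigoplus_iK[\partial]dq_i$ has codimension $r$ in $\Omega_K$. Symmetries are the same as horizontal maps
$\Omega\to K$, $dq_i\mapsto v_i$. Put
$$
M=K(\partial)\otimes_{K[\partial]}\Omega=K(\partial)\otimes_{K[\partial]}\Omega_K\,.
$$
This is a differential module of dimension $n$ over $K(\partial)$. The kernel of $\Omega_K\to M$ is the torsion submodule
$\Tor$, which is a differential submodule of dimension at most $r$ over $K$. We denote the image by $\bar\Omega_K$, and
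the image of $dg$ by $\bd g$. First integrals are killed by $\bd$. Since $M$ is a union of free $K[\partial]$-modules of finite rank,
$K'\otimes_KM$ embeds in the module $M$ of any enlargement $K'$.

\begin{lemma}\label{lem:tor}
After shrinking $\mc N$, the space $\Tor$ has a basis consisting of differentials of first integrals.
Consequently $d$ induces a map $\bar\Omega_K\to\bigwedge^2_KM$ which commutes with $\partial$.
\end{lemma}
\begin{proof}
The map $\Tor\to\bigwedge^2(\Omega_K/\Tor)$ induced by $d$ is $K$-linear and commutes with $\partial$.
The exterior square of a free module is torsion-free, because $\partial$ raises the total order of a non-zero element by exactly one.
So this map is zero. Since $\Tor$ is stable under the $\partial_\alpha$, the de Rham differential sends $\Tor$ into the ideal which it generates.
By the Frobenius theorem, near a generic point $\Tor$ is spanned by de Rham differentials of functions.
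These functions are first integrals, since the elements of $\Omega_K$ vanish on the $\partial_\alpha$.
\end{proof}

\subsection{The Drinfeld-Sokolov equations}\label{sub:DS}

Let $\mf g=\bigoplus_{j\in\mb Z/N}\mf g_j$ be a simple Lie algebra, graded by an automorphism $\sigma$ of order $N\geq1$,
with a non-degenerate invariant form $(\cdot\,|\,\cdot)$. Let $\Lambda\in\mf g_1$ be semisimple and non-zero.
Then $\mf g=\mf h\oplus\mf m$, where $\mf h$ and $\mf m$ are the kernel and the image of $\ad\Lambda$, and
$\ad\Lambda:\mf m_j\to\mf m_{j+1}$ is bijective. Since $\mf m+[\mf m,\mf m]$ is an ideal, $\Lambda$ and $\mf m_0$ generate $\mf g$.
In particular,
\begin{equation}\label{eq:faithful}
b\in\mf h,\quad [b,\mf m_0]=0\quad\Longrightarrow\quad b=0\,.
\end{equation}

Let $\hg=\bigoplus_{j\in\mb Z}\hg_j$, where $\hg_j=\mf g_jz^j$, and define $\hh$ and $\hm$ in the same way.
A \emph{formal loop} is a series $\sum_{j\leq j_0}X_j$ with $X_j\in K\otimes\hg_j$.
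We put $\lambda=z^N$ and $\dot X=z\partial_zX$, and we let $\langle X,Y\rangle$ be the coefficient of $z^0$ in $(X|Y)$. Fix
$$
a^x=z\Lambda\,,\qquad a^t=\sum_{j=1}^ka_jz^j\,,\qquad k\geq2\,,\quad a_k\neq0\,,
$$
where $a_j\in\mf g_j$ lies in the center of $\mf h$. The $a_j$ are semisimple.

Let $e_1,\dots,e_n$ be an orthonormal basis of $\mf m_0$. Put $q=\sum q_ie_i$ and $U^x=z\Lambda+q$.
We recall the construction of \cite{DS85,dGHM92}. Solving degree by degree, one finds a unique
$T=\exp(\sum_{j<0}T_j)$, with $T_j\in\mc V\otimes\hm_j$, such that \eqref{eq:T} below holds for $\alpha=x$.
Put $U^t=(\Ad T\,a^t)_{\geq0}$. Since $\Ad T\,a^t$ commutes with $\partial+U^x$, the element $\partial U^t+[U^x,U^t]$
equals $-[z\Lambda,(\Ad T\,a^t)_{-1}]$, and so it lies in $\mc V\otimes\mf m_0$. The \emph{Drinfeld-Sokolov equation} is
\begin{equation}\label{eq:DS}
\partial_tq=\partial U^t+[U^x,U^t]\,.
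\end{equation}
It says that the operators $\partial_\alpha+U^\alpha$ commute. We have
\begin{equation}\label{eq:T}
T^{-1}(\partial_\alpha+U^\alpha)T=\partial_\alpha+a^\alpha+H^\alpha\,,\qquad
H^\alpha\in\prod_{j<0}\mc V\otimes\hh_j\,.
\end{equation}
For $\alpha=t$, the term $H^t$ has negative degree by the definition of $U^t$. Its $\mf m$-component commutes with
$\partial+z\Lambda+H^x$, hence vanishes. From now on $\mc E$ is the equation \eqref{eq:DS}, and $\nabla_\alpha$ is the action of
$\partial_\alpha+U^\alpha$ in any representation of $\mf g$.

\begin{example}
For $\sigma=1$ and $a^t=z^2\Lambda$ we obtain the nonlinear Schr\"odinger system ($\mf g=\mf{sl}_2$) and its multicomponent versions.
If $\sigma$ is a Coxeter automorphism, possibly outer, and $z\Lambda$ is the sum of the positive Chevalley generators,
we obtain the modified KdV equations of \cite{DS85}. The matrix equations are described in Section \ref{sec:matrix}.
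\end{example}

\subsection{Wave functions and the tau function}\label{sub:wave}

The operators $\partial_\alpha+H^\alpha$ commute. Hence the triangular system
$$
\partial_\alpha G=-H^\alpha G\,,\qquad G=\exp\sum_{j\geq1}\gamma_j\,,\qquad\gamma_j\in\hh_{-j}\,,
$$
defines a tower over any covering, with the coordinates of the $\gamma_j$ as new pseudopotentials.
For $W=TG$ we have
\begin{equation}\label{eq:W}
\partial_\alpha+U^\alpha=W(\partial_\alpha+a^\alpha)W^{-1}\,.
\end{equation}

By a \emph{set of points} we mean a finite set $S$ consisting of $0$, $\infty$, and nowhere vanishing holomorphic first integrals
whose $N$-th powers are everywhere distinct. After shrinking, the poles of any function in $C(\lambda)$ are among the $s^N$ for some
set of points. We then say that it has poles in $S$. Let $\Res_s$ be the residue at $z=s$, multiplied by $N$ if $s\neq0,\infty$. Then
\begin{equation}\label{eq:res}
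\sum_{s\in S}\Res_s\varphi\dz=0\qquad\text{for }\varphi\in K(\lambda)\text{ with poles in }S\,.
\end{equation}

Let $\mathsf G$ be the simply connected group of $\mf g$. For finite $s\in S$ we adjoin a solution of
$\partial_\alpha\Psi_s=-U^\alpha\Psi_s$ with values in $\mathsf G(\mb C[[z-s]])$, taking its Taylor coefficients as pseudopotentials.
For $s=0$ we use the identity component of the $\sigma$-equivariant subgroup, whose Lie algebra is the completion of $\hg_{\geq0}$.
At infinity we put formally $\Psi_\infty=We^{-xa^x-ta^t}$. This symbol occurs only in the expressions
$$
\dot\Psi_\infty\Psi_\infty^{-1}=\dot WW^{-1}-\Ad W(x\dot a^x+t\dot a^t)\,,\qquad
\Ad\Psi_\infty\,\beta=\Ad W\beta\ \ (\beta\in\hh)\,.
$$
We call the resulting tower the \emph{wave tower} of $S$. Put $\omega_s=\bd\Psi_s\,\Psi_s^{-1}$ for finite $s$, and
$\omega_\infty=\bd W\,W^{-1}$. For all $s\in S$,
\begin{equation}\label{eq:wave}
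\nabla_\alpha\omega_s=-\bd U^\alpha\,,\qquad\nabla_\alpha(\dot\Psi_s\Psi_s^{-1})=-\dot U^\alpha\,.
\end{equation}

One more conservation law is needed.

\begin{lemma}\label{lem:tau}
The functions $J^\alpha=\langle\Ad T(xa^x+ta^t),\dot U^\alpha\rangle$ satisfy $\partial_tJ^x=\partial_xJ^t$.
If $\partial_\alpha y=-J^\alpha$, then
\begin{equation}\label{eq:F}
F=\langle xa^x+ta^t,W^{-1}\dot W\rangle-y\qquad\text{satisfies}\qquad\partial F=-\langle z\Lambda,\log W\rangle\,.
\end{equation}
\end{lemma}
\begin{proof}
Applying $z\partial_z$ to the zero curvature equation gives
\begin{equation}\label{eq:Udot}
\nabla_t\dot U^x=\nabla_x\dot U^t\,.
\end{equation}
The formal loops $R^\alpha=\Ad T\,a^\alpha$ are horizontal, and $R^\alpha_{\geq0}=U^\alpha$. Hence
$$
\partial_tJ^x-\partial_xJ^t=\langle R^t,\dot U^x\rangle-\langle R^x,\dot U^t\rangle=\langle R^t,\dot R^x\rangle\,.
$$
This is zero, because $\dot R^x=[\dot TT^{-1},R^x]+R^x$, $[R^x,R^t]=0$ and $\langle a^t,a^x\rangle=0$.
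By \eqref{eq:W}, $\xi=W^{-1}\dot W$ satisfies $\partial\xi+[z\Lambda,\xi]=z\Lambda-\Ad W^{-1}\dot U^x$.
So $\langle xa^x+ta^t,\partial\xi\rangle=-J^x$ and $\partial F=\langle z\Lambda,\xi\rangle$. Finally, $\xi_{-1}=-(\log W)_{-1}$.
\end{proof}

Up to normalization, $F$ is the logarithm of the tau function in the sense of \cite{JMU81,TU14}.

\section{The linearized equation and the Lax pair}\label{sec:lin}

Let $E^+=K\otimes\hg_{>0}$ and $E=C(\lambda)\otimes_{C[\lambda]}E^+$. We call the elements of $E$ \emph{rational loops}.
Both spaces are differential modules under the $\nabla_\alpha$. The $K[\lambda]$-module $E^+$ is free of finite rank, and
$K(z)\otimes_{K[\lambda]}E^+=K(z)\otimes\mf g$. In Sections \ref{sub:irr} and \ref{sub:loops} the field $K$ may belong to a covering or to a tower.
We denote by $\widehat K$ the field of the tower obtained by adjoining $G$.

\subsection{Irreducibility of the Lax operator}\label{sub:irr}

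\begin{proposition}\label{prop:irr}
Let $\mf v$ be a finite-dimensional $\mf g$-module. Every $K(z)$-subspace of $K(z)\otimes\mf v$ which is stable under $\nabla_x$ is stable under $\mf g$.
\end{proposition}
\begin{proof}
Let $K_0$ be the field of fractions of $\mc V$. Consider first a $\nabla_x$-stable subspace of $K_0(z)\otimes\mf g$, with reduced echelon basis $\{u_l\}$.
The coefficients of $\nabla_xu_l$ in this basis are the pivot entries of $[U^x,u_l]$. If the basis depended on jets, of maximal order $p\geq0$,
then all $\partial u_l$ would have order at most $p$, which is impossible. So the subspace is defined over $\mb C(z)$.
It is therefore stable under $\Lambda$ and $\mf m_0$, and it is zero or everything.

Apply this to the orthogonal complement in $K_0(z)\otimes\mf g$ of the horizontal series $R=\Ad T(z\Lambda)$.
We find that the coordinates of $R$ are linearly independent over $K_0(z)$. They remain so over $K(z)$, as one sees by applying
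$K_0$-linear maps $K\to K_0$ to the coefficients of a relation.

Now let $B\subset K(z)\otimes\mf v$ be stable under $\nabla_x$, and extend scalars to $\widehat K((z^{-1}))$. Then $W^{-1}B$ is stable under
$\partial+z\Lambda$. Write its reduced echelon basis in an eigenbasis of $\Lambda$. An entry $g$ with eigenvalue $\mu'$, in a vector whose pivot has
eigenvalue $\mu$, satisfies $\partial g=z(\mu-\mu')g$. Thus $g=0$ unless $\mu=\mu'$. Hence $W^{-1}B$ is stable under $\Lambda$, and the extension of $B$ is
stable under $R$. If $b\in B$ and a $K(z)$-linear functional $\ell$ kills $B$, then $\ell(Rb)=0$ is a linear relation over $K(z)$ among the coordinates of $R$.
It must be trivial, so $\ell(\mf gb)=0$.
\end{proof}

\begin{corollary}\label{cor:irr}
\begin{enumerate}[(a)]
\item A non-zero differential $K[\lambda]$-submodule of $E^+$ contains $pE^+$ for some non-zero $p\in C[\lambda]$.
\item The only horizontal element of $K(z)\otimes\mf g$ is zero. The horizontal elements of $K(z)\otimes\End\mf g$ are the scalars in $C(z)$.
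\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the submodule has full rank by Proposition \ref{prop:irr}. The annihilator of the quotient is a non-zero ideal of $K[\lambda]$
stable under the $\partial_\alpha$, so its monic generator lies in $C[\lambda]$. In (b), a non-zero horizontal element spans a $\mf g$-stable line,
so it is $\mf g$-invariant.
\end{proof}

\subsection{Rational loops as Cartan forms}\label{sub:loops}

Let $\widehat M$ be the differential module of $\mf m$-valued formal loops over $\widehat K$, with operators $\partial_\alpha+\ad a^\alpha$.
The operator $\partial+\ad z\Lambda$ is bijective, and it acts on leading terms by $\ad z\Lambda$. Thus $\widehat M$ is a vector space over
$\widehat K((\partial^{-1}))$, and any $n$ elements whose leading terms form a basis of some $\hm_j$ form a basis of $\widehat M$.
Let $\pr:E\to\widehat M$ send $X$, expanded at infinity, to the $\mf m$-component of $\Ad W^{-1}X$. This map is horizontal and commutes with $\lambda$.

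\begin{proposition}\label{prop:loops}
\begin{enumerate}[(a)]
\item The $K[\partial]$-linear map $\iota:\Omega\to E^+$, $dq_i\mapsto[z\Lambda,e_i]$, is injective and horizontal.
\item The module $E^+$ is torsion-free and $E^+/\iota(\Omega)$ is torsion. Hence $\Omega\subset E^+\subset E\subset M$,
and $C(\lambda)$ acts on $M$ by horizontal endomorphisms.
\item The map $\pr$ induces an isomorphism $\widehat K((\partial^{-1}))\otimes_{K(\partial)}M\simeq\widehat M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Comparison of leading terms shows that $\iota$ is injective and that
\begin{equation}\label{eq:split}
E^+=\iota(\Omega)\oplus(K\otimes\hh_{>0})\,,
\end{equation}
compatibly with the filtration by degree. Define
$$
\kappa:\widehat K\otimes\hg_{>0}\to\Omega_{\widehat K}\,,\qquad\kappa(X)=\langle X,dW\,W^{-1}\rangle\,.
$$
By \eqref{eq:W}, $\nabla_\alpha(dW\,W^{-1})=-dU^\alpha$, which is orthogonal to $\hg_{>0}$. So $\kappa$ is horizontal.
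The degree zero part of the same equation for $\alpha=x$ gives $\kappa([z\Lambda,e_i])=dq_i$, so $\kappa\iota$ is the identity.
For $b\in\hh_j$ the form $\kappa(b)$ equals $\langle b,d\gamma_j\rangle$ modulo $\Omega$ and the $d\gamma_i$ with $i<j$.
By \eqref{eq:split}, $\kappa$ is therefore an isomorphism onto the span of $\Omega$ and the components of all the $d\gamma_j$.
It follows that $\iota$ is horizontal.

The operator $\nabla_x$ does not raise the degree of an element of $K\otimes\hh_{>0}$. By \eqref{eq:split}, $E^+/\iota(\Omega)$ is then a union of
finite-dimensional $K[\partial]$-modules. The kernel of $\pr$ on $E^+$ is a differential $K[\lambda]$-submodule which does not have full rank, so it is
zero by Corollary \ref{cor:irr}(a). Thus $E^+$ is torsion-free and $M=K(\partial)\otimes_{K[\partial]}E^+$. A non-zero polynomial in $C[\lambda]$ acts
injectively on $E^+$, hence bijectively on the finite-dimensional $K(\partial)$-space $M$. This proves (b).
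Part (c) holds because $\pr\iota(dq_i)$ has leading term $[z\Lambda,e_i]$.
\end{proof}

\begin{lemma}\label{lem:residue}
If $X\in E$ has poles in $S$, then in the module $M$ of the wave tower we have
\begin{equation}\label{eq:residue}
X=-\sum_{s\in S}\Res_s(X|\omega_s)\dz\,.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:wave} and \eqref{eq:res}, the right-hand side is a horizontal function of $X$. On $E^+$ it is the image of $\kappa(X)$, so the two sides agree
on $\Omega$. They agree everywhere because $E/\Omega$ is torsion and $M$ is torsion-free.
\end{proof}

\subsection{Endomorphisms of the linearized equation}

From now on $K$ is the field of a covering of finite rank $r$.

\begin{lemma}\label{lem:rat}
Let $\Xi:E^+\to M$ be $K[\lambda]$-linear, and suppose that $[\nabla_\alpha,\Xi]=\ad X^\alpha$ with $X^\alpha\in E$.
Then $\Xi=\ad\chi+c$ for some $\chi\in E$ and $c\in C(\lambda)$, and $X^\alpha=\nabla_\alpha\chi$.
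\end{lemma}
\begin{proof}
The space $\Xi^{-1}(E)$ is a differential $K[\lambda]$-submodule of $E^+$. It is non-zero, because $\Xi$ induces a $K[\partial]$-linear map from
$E^+$ to the torsion module $M/E$. By Corollary \ref{cor:irr}(a) it contains some $pE^+$. As $p$ is invertible on $E$ and on $M$, we get
$\Xi(E^+)\subset E$. So $\Xi$ is a $\sigma$-equivariant rational function with values in $\End\mf g$ and with denominator in $C[\lambda]$.
Write $\Xi=\ad\chi+\Xi'$ according to the decomposition $\End\mf g=\ad\mf g\oplus(\ad\mf g)^\perp$, which is stable under $\mf g$ and $\sigma$.
Then $\nabla_\alpha\chi=X^\alpha$ and $\Xi'$ is horizontal. Now apply Corollary \ref{cor:irr}(b).
\end{proof}

\begin{theorem}\label{thm:end}
Every horizontal endomorphism of $M$ belongs to $C(\lambda)$.
\end{theorem}
\begin{proof}
Let $\Phi$ be a horizontal endomorphism. By Lemma \ref{lem:rat} and Corollary \ref{cor:irr}(b), it suffices to show that $\Phi$ commutes with $\lambda$.
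We extend $\Phi$ to $\widehat M$ by Proposition \ref{prop:loops}(c).

\emph{Step 1.} The image of $\kappa$ is torsion-free and has codimension $r$ in $\Omega_{\widehat K}$. Hence the torsion submodule
$\widehat\Tor$ of $\Omega_{\widehat K}$ is finite-dimensional, and it involves only finitely many of the $d\gamma_j$.
For $c\in\hh_{<0}$ let $\delta_c$ be the vertical vector field on the tower over $\mc N$ given by $\delta_cG=Gc$. It commutes with the $\partial_\alpha$.
If $c$ has sufficiently negative degree, then $\delta_c$ annihilates $\widehat\Tor$, so that
\begin{equation}\label{eq:delta}
g\in\widehat K,\quad dg\in\widehat\Tor\quad\Longrightarrow\quad\delta_cg=0\,.
\end{equation}
The operator $\delta_c+\ad c$ on $\widehat M$ kills the basis $\pr\iota(dq_i)$, and $\delta_c$ kills the coefficients of the matrix of $\Phi$ in this basis.
Therefore $\delta_c+\ad c$ commutes with $\Phi$.

\emph{Step 2.} Choose a basis $u_1,\dots,u_n$ of $\mf m_0$ which diagonalizes the commuting semisimple operators $(\ad\Lambda)^{-N}$ and
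$(\ad\Lambda)^{-j}\ad a_j$. It is a basis of $\widehat M$, in which $\lambda$ and $\ad z\Lambda$ are diagonal and
$$
[a^t,u_i]=P_i(\partial)u_i\,,\qquad P_i\in\mb C[\partial]\,,\quad\deg P_i\leq k\,.
$$
Let $\widehat M_1$ be the span of the $u_i$ with $\deg P_i=k$. It is non-zero by \eqref{eq:faithful}.
Write $\Phi u_i=\sum_j\Phi_{ij}u_j$. Since $\Phi$ is horizontal,
$$
\partial_t(\Phi_{ij})=P_i\circ\Phi_{ij}-\Phi_{ij}\circ P_j\,.
$$
Suppose that $\deg P_i=k$, and let $\Phi_{ij}=\sum_lg_l\partial^l$. If the coefficients of $\partial^k$ in $P_i$ and $P_j$ differ, the leading term of this
equation shows that $\Phi_{ij}=0$. Otherwise let $b\neq0$ be their common value. The coefficient of $\partial^{l+k-1}$ expresses
$(kb\,\partial+b')g_l$, for a constant $b'$, as a constant linear combination of derivatives of the $g_{l'}$ with $l'>l$.
This uses $k\geq2$, because the left-hand side contributes $\partial_tg_{l+k-1}$. By descending induction, $dg_l\in\widehat\Tor$ for all $l$.

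By \eqref{eq:delta} and Step 1, $[\Phi,\ad c]$ vanishes on $\widehat M_1$ whenever $c$ has sufficiently negative degree.
Take $c=\lambda^{-p}z\Lambda$ and $c=\lambda^{-p-1}z\Lambda$ with $p$ large. Both act bijectively on $\widehat M_1$, so $[\Phi,\lambda]$ vanishes on $\widehat M_1$.

\emph{Step 3.} Let $M'=\bigcap_{j\geq0}\ker([\Phi,\lambda]\lambda^j)\subset M$. It is a $K(\partial)$-subspace stable under $\lambda$ and $\partial_t$.
Its extension of scalars contains $\widehat M_1$, so $M'\neq0$, and hence $M'\cap E^+\neq0$.
By Corollary \ref{cor:irr}(a), $M'$ contains some $pE^+$, which spans $M$. Thus $[\Phi,\lambda]=0$.
\end{proof}

\begin{corollary}\label{cor:unique}
If $\chi\in E$ and $f\in C(\lambda)$ satisfy $\nabla_\alpha\chi+f\dot U^\alpha=0$ for $\alpha=x,t$, then $f=0$ and $\chi=0$.
\end{corollary}
\begin{proof}
The map $fz\partial_z-\ad\chi:E^+\to M$ is horizontal, so it extends to a horizontal endomorphism of $M$. Its commutator with $\lambda$ is $N\lambda f$.
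Hence $f=0$ by Theorem \ref{thm:end}, and then $\chi=0$ by Corollary \ref{cor:irr}(b).
\end{proof}

\section{Classification of non-local symmetries}\label{sec:sym}

We regard a symmetry as an element $v\in K\otimes\mf m_0$, so that $\partial_vU^x=v$.
Let $S$ be a set of points and let $f\in C(\lambda)$ have poles in $S$. Choose
$$
\beta_\infty\in\hh_{\geq0}\,,\qquad\beta_0\in\hg_{<0}\,,\qquad\beta_s\in(z-s)^{-1}\mf g[(z-s)^{-1}]\quad(s\neq0,\infty)\,,
$$
with coefficients that are first integrals of the wave tower. Put $Z_s=f\dot\Psi_s\Psi_s^{-1}+\Ad\Psi_s\,\beta_s$ and
\begin{equation}\label{eq:sym}
v=\sum_{i=1}^ne_i\sum_{s\in S}\Res_s\big(e_i\,\big|\,[\Lambda,Z_s]\big)\,dz\,.
\end{equation}
The term with $\beta_\infty$ gives the higher flows, including those attached to non-central elements of $\hh$.
The other $\beta_s$ give the squared eigenfunctions and their derivatives in the spectral parameter.
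The terms with $f$ give the Virasoro symmetry attached to the vector field $fz\partial_z$.

\begin{theorem}\label{thm:sym}
Let $v$ be a symmetry on a covering of the equation \eqref{eq:DS}.
\begin{enumerate}[(a)]
\item There are unique $\chi\in E$ and $f\in C(\lambda)$ such that
\begin{equation}\label{eq:lift}
\partial_vU^\alpha=\nabla_\alpha\chi+f\dot U^\alpha\,,\qquad\alpha=x,t\,.
\end{equation}
\item After shrinking the covering, $v$ has the form \eqref{eq:sym}.
\end{enumerate}
Conversely, every expression \eqref{eq:sym} is a symmetry on a finite stage of the wave tower.
\end{theorem}

The next lemma says that $q$ and $q+\varepsilon v$ have isomorphic modules $M$.

\begin{lemma}\label{lem:deform}
There is a $K$-linear map $\Xi:E^+\to M$ such that $[\nabla_\alpha,\Xi]=\ad\partial_vU^\alpha$.
\end{lemma}
\begin{proof}
Let $\varepsilon^2=0$. Then $q+\varepsilon v$ solves \eqref{eq:DS} over $K[\varepsilon]$. Let $\Omega_\varepsilon$ and $E^+_\varepsilon$ be the differential modules
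over $K[\varepsilon]$ obtained by substituting $q+\varepsilon v$ for $q$ in the definitions of $\Omega$ and $E^+$.
The horizontality of $\iota$ amounts to polynomial identities in the jets of $q$. So we again have a horizontal embedding
$\Omega_\varepsilon\subset E^+_\varepsilon$, and its cokernel is torsion.

Applying $d$ to the equation satisfied by $q+\varepsilon v$, we see that $dq_i\mapsto dq_i+\varepsilon\,\bd v_i$ defines a horizontal $K[\varepsilon]$-linear map
$\Omega_\varepsilon\to M[\varepsilon]$. Since $M[\varepsilon]$ is a vector space over $K(\partial)$, this map extends uniquely to a $K[\partial]$-linear map
$\varphi:E^+_\varepsilon\to M[\varepsilon]$. By uniqueness, $\varphi$ commutes with $\varepsilon$ and $\partial_t$, and it reduces modulo $\varepsilon$ to the inclusion $E^+\subset M$.
For $X\in E^+$ write $\varphi(X)=X+\varepsilon\,\Xi X$. The coefficient of $\varepsilon$ in
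$\varphi(\nabla_\alpha X+\varepsilon[\partial_vU^\alpha,X])=\nabla_\alpha\varphi(X)$ is the required identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Take $\Xi$ as in Lemma \ref{lem:deform}. The map $[\Xi,\lambda]:E^+\to M$ is horizontal. By Theorem \ref{thm:end} it equals $-N\lambda f$ for some $f\in C(\lambda)$.
Then $\Xi+fz\partial_z$ is $K[\lambda]$-linear, and
$$
[\nabla_\alpha,\Xi+fz\partial_z]=\ad(\partial_vU^\alpha-f\dot U^\alpha)\,.
$$
Lemma \ref{lem:rat} gives \eqref{eq:lift}, and Corollary \ref{cor:unique} gives uniqueness.

For (b), let $S$ contain the poles of $\chi$ and $f$. By \eqref{eq:wave}, the series $\chi_s=\chi-f\dot\Psi_s\Psi_s^{-1}$ satisfies
$\nabla_\alpha\chi_s=\partial_vU^\alpha$. For finite $s$ it follows that the $\partial_\alpha$-derivatives of $\Ad\Psi_s^{-1}\chi_s$ are regular at $s$.
So the polar part $\beta_s$ of this series has first integrals as coefficients, and $\chi-Z_s$ is regular at $s$.

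At infinity put $Y=-(\partial_vT)T^{-1}$. Applying $\partial_v$ to \eqref{eq:T} gives $\partial_vU^\alpha=\nabla_\alpha Y+\Ad T\,\partial_vH^\alpha$.
Thus $\mu=\Ad W^{-1}(\chi_\infty-Y)$ satisfies
$$
(\partial_\alpha+\ad a^\alpha)\mu=\Ad G^{-1}\,\partial_vH^\alpha\,.
$$
The right-hand side is $\mf h$-valued and has negative degree. Hence $\mu$ is $\mf h$-valued, and the coefficients of $\beta_\infty=\mu_{\geq0}$ are first integrals.
Now $\chi-Z_\infty$ has negative degree and $v=\nabla_x(\chi-Z_\infty)$. Taking the part of degree zero, we obtain
$$
v_i=-\Res_\infty\big(e_i\,\big|\,[\Lambda,\chi-Z_\infty]\big)\,dz=-\sum_{s\in S}\Res_s\big(e_i\,\big|\,[\Lambda,\chi-Z_s]\big)\,dz\,.
$$
The terms with $\chi$ cancel by \eqref{eq:res}, which leaves \eqref{eq:sym}.

Conversely, for any data we have $\nabla_\alpha Z_s=-f\dot U^\alpha$. By \eqref{eq:res}, the map $X\mapsto-\sum_s\Res_s(X|Z_s)\frac{dz}z$ on $E^+$ is horizontal.
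Its restriction to $\Omega$ sends $dq_i$ to the coefficient of $e_i$ in \eqref{eq:sym}.
\end{proof}

\begin{remark}
Consider a solution of the covering system on which $v$ vanishes and on which the coefficients of $\chi$ and $f$ are regular.
By \eqref{eq:lift}, the operator $fz\partial_z-\chi$, which is rational in $z$, commutes with the Lax pair along this solution.
So the reduction by any symmetry, local or not, has a Lax representation. It is of isomonodromic type if $f\neq0$ and of isospectral type if $f=0$.
\end{remark}

\section{Classification of coverings}\label{sec:cov}

\subsection{Coverings associated with actions}

Consider the direct sum of Lie algebras $\pi=\hg_{\geq0}\oplus\hh_{<0}\oplus\mb C$, and put $\mathbf U^\alpha=(U^\alpha,H^\alpha,J^\alpha)$.
By Section \ref{sec:pre}, the operators $D_\alpha+\mathbf U^\alpha$ commute.
An \emph{action} of $\pi$ on a manifold $Z$ is a homomorphism $\rho$ from $\pi$ to the holomorphic vector fields on $Z$ which vanishes on $\hh_{<-p}$ for some $p$.
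It defines a covering
$$
\mc N_\rho=\mc E\times Z\,,\qquad\partial_\alpha=D_\alpha+\rho(\mathbf U^\alpha)\,.
$$

\begin{theorem}\label{thm:cov}
\begin{enumerate}[(a)]
\item Let $\mc N$ be a covering of the equation \eqref{eq:DS}. Near every point of an open dense subset, $\mc N$ is isomorphic to an open subset of $\mc N_\rho$
for some action $\rho$ of $\pi$.
\item Every morphism from a connected open subset of $\mc N_{\rho_1}$ to $\mc N_{\rho_2}$ is locally induced by a $\pi$-equivariant map of the fibers,
independent of $x$, $t$ and the jets of $q$. In particular, the action in (a) is unique up to local isomorphism.
\end{enumerate}
\end{theorem}

We first find which elements of $M$ can belong to $\bar\Omega_K$. The theorem is then proved in Section \ref{sub:proof}.

\subsection{The differentials of pseudopotentials}

Put $\vartheta=\partial^{-1}(z\Lambda)\in M$. By \eqref{eq:Udot} we have $\partial_\alpha\vartheta=\dot U^\alpha$, and so $\vartheta\notin E$ by Corollary \ref{cor:unique}.
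Equations \eqref{eq:F} and \eqref{eq:residue} give
\begin{equation}\label{eq:dF}
\bd F=-\vartheta\,.
\end{equation}

\begin{lemma}\label{lem:cocycle}
Let $\theta\in M$ be such that $X^\alpha=\partial_\alpha\theta$ lies in $E^+$ for $\alpha=x,t$.
After enlarging the covering, $\theta\in E+f\vartheta$ for some $f\in C(\lambda)$.
\end{lemma}
\begin{proof}
We have $\nabla_tX^x=\nabla_xX^t$. We first solve $\nabla_\alpha\Theta=X^\alpha$ for a formal loop $\Theta$ over a tower. After conjugation by $W$, the system becomes
$$
(\partial_\alpha+\ad a^\alpha)\mu=\Ad W^{-1}X^\alpha\,.
$$
Its $\mf m$-component has a unique solution, by compatibility and the bijectivity of $\partial+\ad z\Lambda$.
Its $\mf h$-component asks for potentials of a sequence of conservation laws, which we adjoin.

Put $Y=\Theta_{<0}$. Then $\nabla_\alpha Y=X^\alpha-\nabla_\alpha\Theta_{\geq0}$ has no terms of negative degree. So $X\mapsto-\langle X,Y\rangle$ is a horizontal map on $E^+$.
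Its restriction to $\Omega$ is the symmetry $v=[z\Lambda,Y_{-1}]=\nabla_xY$. Both $v$ and $\Theta_{\geq0}$ are defined at a finite stage of the tower.
At that stage Theorem \ref{thm:sym}(a) gives $v=\nabla_x\chi+fz\Lambda$. Therefore
$$
\partial\theta=X^x=\nabla_x(\Theta_{\geq0}+\chi)+fz\Lambda\,,
$$
and $\theta=\Theta_{\geq0}+\chi+f\vartheta$.
\end{proof}

\begin{lemma}\label{lem:helm}
If $f\in C(\lambda)$ and $f\vartheta\in\bar\Omega_K$, then $f$ does not depend on $\lambda$.
\end{lemma}
\begin{proof}
Let $S$ contain the poles of $f$, and work on a sufficiently high stage of the wave tower. Write $\equiv$ for equality in $\bigwedge^2M$ modulo the image of $\partial$.
By Lemma \ref{lem:tor}, $d(fz\Lambda)=\partial\,d(f\vartheta)\equiv0$.

We compute the same form from \eqref{eq:residue}. For $\mf g$-valued forms, let $(\cdot\wedge\cdot)$ combine the invariant form with the exterior product.
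We have $d\omega_s=\frac12[\omega_s,\omega_s]$. Applying $z\partial_z$ to \eqref{eq:wave} gives $[z\Lambda,\omega_s]=-\nabla_x\dot\omega_s$. Hence
$$
(z\Lambda\,|\,[\omega_s,\omega_s])=-(\nabla_x\dot\omega_s\wedge\omega_s)\equiv(\dot\omega_s\wedge\nabla_x\omega_s)=-(\dot\omega_s\wedge dq)\,.
$$
Integrating by parts in $z$ and using \eqref{eq:residue} again, we get
\begin{equation}\label{eq:helm}
d(fz\Lambda)\equiv\frac12\sum_s\Res_sf\,(\dot\omega_s\wedge dq)\dz
=-\frac12\sum_s\Res_s\dot f\,(\omega_s\wedge dq)\dz=\frac12\sum_i(\dot fe_i)\wedge dq_i\,.
\end{equation}

Write $\dot fe_i=\sum_jA_{ij}dq_j$ with $A_{ij}\in K(\partial)$. The rule
$$
\Big(\sum_jP_jdq_j\Big)\wedge\Big(\sum_lQ_ldq_l\Big)\longmapsto\big(P_j^*Q_l-Q_j^*P_l\big)_{j,l}
$$
defines a map from $\bigwedge^2_KM$ to matrices over $K(\partial)$ which kills the image of $\partial$. Applied to \eqref{eq:helm}, it shows that $A^*=A$.

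Suppose that $\dot f\neq0$, with leading term $c\lambda^p$ at infinity. By Proposition \ref{prop:loops}(c), the leading term of $A$ is $cB\partial^{pN-1}$, where $B$ is the
matrix of $(\ad\Lambda)^{-pN}$ on $\mf m_0$. Since $\ad\Lambda$ is skew-symmetric, the transpose of $B$ is $(-1)^{pN}B$.
So the leading term of $A^*$ is $-cB\partial^{pN-1}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:main}
For every covering we have $\bar\Omega_K\subset E+K\vartheta$.
\end{proposition}
\begin{proof}
The image of $\bar\Omega_K$ in $Q=M/E^+$ is a finite-dimensional differential module. After we adjoin a fundamental matrix, it has a horizontal basis.
Lift the basis elements to linear combinations $\theta$ of elements of $\bar\Omega_K$. By Lemma \ref{lem:cocycle}, on a larger covering each of them has the form $X+f\vartheta$ with $X\in E$.
By \eqref{eq:residue}, on a still larger covering $X$ is the image of a Cartan form, and then so is $f\vartheta$. By Lemma \ref{lem:helm}, $f$ does not depend on $\lambda$.
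This proves the inclusion over some enlargement $K'$.

To descend to $K$, let $B\subset Q$ be the image of $\bar\Omega_K+K\vartheta$, and let $B_0$ consist of the elements of $B$ which are torsion over $K[\lambda]$.
Torsion over $K[\lambda]$ commutes with extension of $K$. So the inclusion over $K'$ implies that $B=B_0+K\vartheta$.
The space $B_0$ is finite-dimensional and stable under the $\partial_\alpha$. Its annihilator in $K[\lambda]$ is thus non-zero and stable under the $\partial_\alpha$, and it is generated by an element of $C[\lambda]$.
Hence $B_0\subset E/E^+$.
\end{proof}

\subsection{Principal coverings and the proof of the classification}\label{sub:proof}

Let $S$ be a set of points on a covering $\mc N$, and let $p\geq k$. We adjoin the following pseudopotentials:
$\Psi_s$ modulo $(z-s)^p$ for finite $s\in S$; the coordinates of $\gamma_1,\dots,\gamma_p$; and the potential $y$ of Lemma \ref{lem:tau}.
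Together they form a point $g$ of a connected Lie group $\Gamma$, with
$$
\Lie\Gamma=\bigoplus_{s\neq0,\infty}\mf g[\zeta]/(\zeta^p)\ \oplus\ \hg_{\geq0}/\hg_{\geq p}\ \oplus\ \hh_{<0}/\hh_{<-p}\ \oplus\ \mb C\,.
$$
Taylor expansion gives a homomorphism $\pi\to C\otimes\Lie\Gamma$. The enlarged covering is $\mc N\times\Gamma$, with $\partial_\alpha g=-\mathbf U^\alpha g$.
Right translations of $\Gamma$ are automorphisms of it.

On $\mc N\times\Gamma$, let $\Omega_\Gamma$ be the span of the differentials of the coordinates on $\Gamma$. Let $E_{S,p}$ be the space of rational loops with poles in $S$,
of order at most $p-1$ at $0$ and at most $p$ elsewhere.

\begin{lemma}\label{lem:principal}
On $\mc N\times\Gamma$, the map $\Omega\oplus\Omega_\Gamma\to M$ is injective, with image $\Omega+E_{S,p}+K\vartheta$.
\end{lemma}
\begin{proof}
By partial fractions, a rational loop is determined by the following data, which can be chosen freely: its polar parts at the points $s\neq0,\infty$,
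the part of degree $\leq0$ of its expansion at $0$, and the part of degree $>0$ of its expansion at $\infty$.
These are exactly the parts which are paired with the $\omega_s$ in \eqref{eq:residue}. Hence the components of the truncated Maurer-Cartan forms $\omega_s$, for finite $s$,
lie in $E_{S,p}$ and give a basis of it modulo $E^+$. By the description of $\kappa$ in the proof of Proposition \ref{prop:loops}, the components of
$\bd\gamma_1,\dots,\bd\gamma_p$ give a basis of $(\Omega+E_{S,p}\cap E^+)/\Omega$. Finally, \eqref{eq:F} and \eqref{eq:dF} show that $\bd y=\vartheta$ modulo $\Omega$ and
$\bd\gamma_1,\dots,\bd\gamma_k$. Since $\vartheta\notin E$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}(a)]
The argument applies to every open subset of $\mc N$, so we may shrink freely.
By Proposition \ref{prop:main}, we can choose $S$ and $p$ such that $\bd w_1,\dots,\bd w_r\in E_{S,p}+K\vartheta$.
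By Lemma \ref{lem:principal}, the module $\Tor$ of $\mc N\times\Gamma$ is then a complement to $\Omega\oplus\Omega_\Gamma$ in the space of all Cartan forms.
By Lemma \ref{lem:tor}, near a generic point it has a basis $dI_1,\dots,dI_r$, where the $I_l$ are first integrals and
\begin{equation}\label{eq:jac}
\det\Big(\frac{\partial I_l}{\partial w_j}\Big)\neq0\,.
\end{equation}
Every first integral near this point is a function of $I=(I_1,\dots,I_r)$. After a right translation we may assume that $g=1$ at the point.

For $X\in\pi$ let $X^\sharp$ be the corresponding left-invariant vector field along $\Gamma$. Its coefficients are first integrals of $\mc N$.
So $X^\sharp$ commutes with the $\partial_\alpha$, and $X\mapsto X^\sharp$ is a homomorphism. Each $X^\sharp I_l$ is a first integral, hence a function of $I$.
This defines an action $\rho$ of $\pi$ on a domain with coordinates $I$.

By \eqref{eq:jac}, the functions $\tilde w_l=I_l|_{g=1}$ are new pseudopotentials on $\mc N$. At $g=1$ the left-invariant and the right-invariant vector fields agree.
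Therefore the equation $\partial_\alpha I_l=0$ on $\mc N\times\Gamma$, restricted to $g=1$, reads
$$
\partial_\alpha\tilde w_l=\big((\mathbf U^\alpha)^\sharp I_l\big)\big|_{g=1}=\rho(\mathbf U^\alpha)\,\tilde w_l\,.
$$
These are the equations of $\mc N_\rho$.
\end{proof}

We record a consequence of \eqref{eq:jac}.

\begin{corollary}\label{cor:pseudo}
For suitable $S$ and $p$, near a generic point of $\mc N\times\Gamma$, every pseudopotential of $\mc N$ is a function of $x$, $t$, the jets of $q$,
the coordinates on $\Gamma$, and first integrals of $\mc N\times\Gamma$.
\end{corollary}

The proof of uniqueness uses the characteristic elements of a zero curvature representation, introduced by Marvan \cite{Mar93}.

\begin{proof}[Proof of Theorem \ref{thm:cov}(b)]
Let $\rho$ be the diagonal action on $Z_1\times Z_2$, and let $\Sigma\subset\mc N_\rho$ be the graph of the morphism.
Let $K$ be the field of meromorphic functions on the image of $\Sigma$ in $\mc E$. We calculate modulo $\hh_{<-p}$ with $p$ large, and we write $\nabla=D_x+\ad\mathbf U^x$.
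The $X\in K\otimes\pi$ for which $\rho(X)$ is tangent to $\Sigma$ form a Lie algebra $\mf r$ over $K$, stable under $\nabla$.

For large $j$ the vector field $\partial/\partial q_i^{(j)}$ is tangent to $\Sigma$. We have
$$
\Big[\frac{\partial}{\partial q_i^{(j)}}+\rho(X),\ \partial_x\Big]=\frac{\partial}{\partial q_i^{(j-1)}}+\rho\Big(\frac{\partial\mathbf U^x}{\partial q_i^{(j)}}-\nabla X\Big)\,,
$$
where the first term on the right is absent for $j=0$. By descending induction, every $\partial/\partial q_i^{(j)}$ is tangent to $\Sigma$ modulo $\rho(K\otimes\pi)$, and $\mf r$ contains the elements
$$
\eta_i=\sum_j(-\nabla)^j\frac{\partial\mathbf U^x}{\partial q_i^{(j)}}\,.
$$
It remains to show that $\mf r=K\otimes\pi$. Indeed, then $\rho(\pi)$, all $\partial/\partial q_i^{(j)}$ and both $D_\alpha$ are tangent to $\Sigma$, which is the assertion.

The first component of $\eta_i$ is $e_i$. So the leading terms of the projection of $\mf r$ to $K\otimes\hg_{\geq0}$ span a graded subalgebra containing $\hm_{\geq0}$.
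An element of $\hg_{-j}$ which is orthogonal to $\hm_j+[\mf m_0,\hm_j]$ lies in $\hh$ and commutes with $\mf m_0$, so it vanishes by \eqref{eq:faithful}.
Thus $\hg_j=\hm_j+[\mf m_0,\hm_j]$, and the projection is surjective. The other two summands of $\pi$ act through a nilpotent Lie algebra.
Also $[\hg_{\geq0},\hg_{\geq j}]\supset\hg_{\geq j+N}$, because $\mf g$ is perfect. Taking iterated commutators, we find that $\mf r\supset\hg_{\geq p}$ if $p$ is large.

Take $S=\{0,\infty\}$ and the corresponding group $\Gamma$. The annihilator $\mf r^\perp$ is a $\nabla$-stable subspace of $K\otimes(\Lie\Gamma)^*$.
On $\mc E\times\Gamma$ the form $\omega=dg\,g^{-1}$ satisfies $\nabla\omega=-d\mathbf U^x$. Integration by parts gives
$\nabla(\omega+\omega')=-\sum_i\eta_i\,dq_i$, where $\omega'$ has components in $\Omega$.
Hence the forms $\ell(\omega+\omega')$, for $\ell\in\mf r^\perp$, span a finite-dimensional $K[\partial]$-module.
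By Lemma \ref{lem:principal} the covering $\mc E\times\Gamma$ has no torsion, so these forms vanish.
The components of $\omega$ are linearly independent modulo $\Omega$, and therefore $\mf r^\perp=0$.
\end{proof}

\begin{example}[The nonlinear Schr\"odinger hierarchy]
Let $\mf g=\mf{sl}_2$ and $\sigma=1$. For every $k\geq2$ we have $\pi=\mf{sl}_2[z]\oplus z^{-1}\mb C[z^{-1}]\oplus\mb C$.
The second summand corresponds to the usual conservation laws, and the third to the conservation law of the center of mass.
For $k=2$, the algebra governing zero curvature representations was described in \cite{IM17} as an iterated central extension of $\mf{sl}_2[z]$.
For the vector equations, with $\mf g=\mf{sl}_{m+1}$ and $\mf h=\mf{gl}_m$, the second summand is the non-abelian algebra $z^{-1}\mf{gl}_m[z^{-1}]$ when $m\geq2$.
\end{example}

\section{The scalar and matrix $N$-th KdV equations}\label{sec:matrix}

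Let $N\geq2$ and $m\geq1$, and let $k\geq2$ be an integer not divisible by $N$. Consider the equation
\begin{equation}\label{eq:GD}
\partial_tL=[P,L]\,,\qquad L=\partial^N+u_2\partial^{N-2}+\dots+u_N\,,\qquad P=(L^{k/N})_+\,,
\end{equation}
where the $u_j$ are $m\times m$ matrices. This is the $k$-th flow on the algebra $\mc W_{N,m}$ of \cite{DSKV15}.

\subsection{The Miura map as a covering}

Let $\mf g=\mf{sl}_{Nm}$ with the trace form. Write its elements as $N\times N$ matrices of $m\times m$ blocks, and let $\mf g_j$ consist of those supported on the blocks $(i,i+j)$, with indices modulo $N$.
Let $\Pi\in\mf g_1$ have identity matrices in the blocks $(i,i+1)$. Take $\Lambda=-\Pi$ and $a^t=-(z\Pi)^k$.
Then $q=\mathrm{diag}(V_1,\dots,V_N)$ with $\sum V_i=0$. The Miura map of \cite{KW81}, in its matrix form \cite{DSKV15}, is
\begin{equation}\label{eq:miura}
L=(\partial+V_N)\cdots(\partial+V_1)\,.
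\end{equation}

\begin{lemma}\label{lem:miura}
The map \eqref{eq:miura} makes the equation \eqref{eq:DS} a covering of the equation \eqref{eq:GD}.
\end{lemma}
\begin{proof}
A block column $\psi$ with $\nabla_x\psi=0$ satisfies
\begin{equation}\label{eq:chain}
(\partial+V_i)\psi_i=z\psi_{i+1}\,,
\end{equation}
so $L\psi_1=\lambda\psi_1$. Since $U^t$ has values in $\hg_{\geq0}$, equations \eqref{eq:chain} turn the first row of $\nabla_t\psi=0$ into $\partial_t\psi_1=P'\psi_1$,
where $P'$ is a differential operator independent of $z$. Take $\psi=W\mathbf 1e^{xz+tz^k}$, where $\mathbf 1$ is the column of identity blocks. Write
$$
\psi_1=\mathsf S\,e^{xz+tz^k}\,,\qquad\mathsf S=1+s_1\partial^{-1}+s_2\partial^{-2}+\cdots\,.
$$
Then $L=\mathsf S\partial^N\mathsf S^{-1}$ and $P'=(\partial_t\mathsf S)\mathsf S^{-1}+L^{k/N}$. Hence $P'=P$, and \eqref{eq:GD} follows.

Divide $L$ on the right by $\partial+V_1$. The remainder is $-V_1^{(N-1)}$ plus a polynomial in the $u_j$ and $V_1,\dots,V_1^{(N-2)}$, and the coefficients of the quotient are polynomials in the same variables.
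Repeating this with the quotient, we see that the jets of $L$ and the $V_i^{(j)}$ with $j<N-i$ form a system of coordinates on the jets of $q$.
\end{proof}

\subsection{Pseudopotentials and symmetries}

A \emph{dressing operator} is a series $\mathsf S=1+s_1\partial^{-1}+\cdots$ with $L=\mathsf S\partial^N\mathsf S^{-1}$ and $\partial_t\mathsf S=-(L^{k/N})_-\mathsf S$.
A \emph{tau function} satisfies $\partial\log\tau=-\tr s_1$. A \emph{fundamental solution} is an $m\times Nm$ matrix $Y$ with invertible block Wronskian, such that
$LY=\lambda Y$ and $\partial_tY=PY$.

\begin{theorem}\label{thm:GD}
Let $\mc N$ be a covering of the equation \eqref{eq:GD}.
\begin{enumerate}[(a)]
\item Near a generic point, $\mc N$ has an enlargement on which every pseudopotential of $\mc N$ is a function of $x$, $t$, first integrals, $\log\tau$, and finitely many $x$-derivatives of
the following: the coefficients of $L$, finitely many coefficients of a dressing operator, and finitely many Taylor coefficients of fundamental solutions at finitely many values of $\lambda$.
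These values are first integrals.
\item After enlarging $\mc N$, every symmetry of \eqref{eq:GD} on $\mc N$ is the image of a symmetry \eqref{eq:sym} under the linearization of the Miura map.
\end{enumerate}
\end{theorem}
\begin{proof}
Pull $\mc N$ back by \eqref{eq:miura}. By Lemma \ref{lem:miura} the result is an enlargement of $\mc N$, and it is also a covering of \eqref{eq:DS}.
By Corollary \ref{cor:pseudo}, for (a) it suffices to express $q$, $\Psi_s$, $G$ and $y$ through the listed functions, on a sufficiently high stage of the wave tower with $y$ adjoined.

For $s\neq0,\infty$ let $Y$ be the first block row of $\Psi_s$. For $s=0$ let $Y$ have the blocks $Y_j=z^{1-j}(\Psi_0)_{1j}$, which are power series in $\lambda$. By \eqref{eq:chain},
$$
(\partial+V_{i-1})\cdots(\partial+V_1)Y_j=z^{i-j}(\Psi_0)_{ij}\,.
$$
At $\lambda=0$ this vanishes for $i>j$, and for $i=j$ it is an invertible matrix $\phi_j$. So $Y$ is a fundamental solution.
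Moreover $V_j=-(\partial\phi_j)\phi_j^{-1}$, which expresses $V_1,\dots,V_N$ recursively through the derivatives of $Y|_{\lambda=0}$.
Equations \eqref{eq:chain} then recover every $\Psi_s$, for finite $s$, from the corresponding $Y$.

In the same way, the operator $\mathsf S$ in the proof of Lemma \ref{lem:miura} determines $W\mathbf 1$. This determines $W$, because the coefficient of $z^{-j}$ in $W$ has only one non-zero block in each row.
So $\mathsf S$ and $q$ determine $G=T^{-1}W$. By \eqref{eq:chain}, the coefficient of $z^{-1}$ in the $i$-th block of $W\mathbf 1$ is $s_1+V_1+\dots+V_{i-1}$. Hence \eqref{eq:F} gives
$$
\partial F=N\tr s_1+\sum_i(N-i)\tr V_i\,.
$$
It follows that $N\log\tau=-F-\sum_i(N-i)\log\det\phi_i$ defines a tau function. This expresses $F$, and hence $y$, in the required form.

For (b), write the covering of Lemma \ref{lem:miura} as $\partial_\alpha w=A^\alpha$. Its linearization along a given symmetry of \eqref{eq:GD} is a compatible affine system for the variations of the $w$.
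Adjoining these variations as pseudopotentials, we lift the symmetry to a symmetry of \eqref{eq:DS}. Now apply Theorem \ref{thm:sym}.
\end{proof}

\begin{example}[The KdV, Boussinesq and matrix KdV equations]
For $m=1$, the cases $(N,k)=(2,3)$ and $(3,2)$ are the KdV and Boussinesq equations. For $N=2$, $k=3$ and any $m$ we obtain the matrix KdV equation
$$
4\,\partial_tu=u'''+3uu'+3u'u\,.
$$
By Theorem \ref{thm:GD}, its pseudopotentials of any order are generated by the solutions of $Y''+uY=\lambda Y$, the dressing operator and the tau function.
\end{example}

\begin{thebibliography}{dGHM92}

\bibitem[dGHM92]{dGHM92} M.~F. de Groot, T.~J. Hollowood and J.~L. Miramontes,
\emph{Generalized Drinfel'd-Sokolov hierarchies}, Comm. Math. Phys. \textbf{145} (1992), 57--84.

\bibitem[DSKV15]{DSKV15} A. De Sole, V.~G. Kac and D. Valeri,
\emph{Adler-Gelfand-Dickey approach to classical $\mc W$-algebras within the theory of Poisson vertex algebras},
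Int. Math. Res. Not. (2015), no.~21, 11186--11235.

\bibitem[DS85]{DS85} V.~G. Drinfeld and V.~V. Sokolov,
\emph{Lie algebras and equations of Korteweg-de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[vE83]{vE83} H.~N. van Eck,
\emph{The explicit form of the Lie algebra of Wahlquist and Estabrook. A presentation problem}, Indag. Math. \textbf{45} (1983), 149--164.

\bibitem[EF97]{EF97} B. Enriquez and E. Frenkel,
\emph{Equivalence of two approaches to the mKdV hierarchies}, arXiv:q-alg/9606004.

\bibitem[FF95]{FF95} B. Feigin and E. Frenkel,
\emph{Kac-Moody groups and integrability of soliton equations}, Invent. Math. \textbf{120} (1995), 379--408.

\bibitem[GD76]{GD76} I.~M. Gelfand and L.~A. Dickey,
\emph{Fractional powers of operators and Hamiltonian systems}, Funct. Anal. Appl. \textbf{10} (1976), 259--273.

\bibitem[GH93]{GH93} G.~A. Guthrie and M.~S. Hickman,
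\emph{Nonlocal symmetries of the KdV equation}, J. Math. Phys. \textbf{34} (1993), 193--205.

\bibitem[Igo06]{Igo06} S. Igonin,
\emph{Coverings and fundamental algebras for partial differential equations}, J. Geom. Phys. \textbf{56} (2006), 939--998.

\bibitem[IM17]{IM17} S. Igonin and G. Manno,
\emph{On Lie algebras responsible for zero-curvature representations of multicomponent $(1+1)$-dimensional evolution PDEs}, arXiv:1703.07217.

\bibitem[IM18]{IM18} S. Igonin and G. Manno,
\emph{On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of $(1+1)$-dimensional scalar evolution PDEs}, arXiv:1804.04652.

\bibitem[JMU81]{JMU81} M. Jimbo, T. Miwa and K. Ueno,
\emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I}, Phys. D \textbf{2} (1981), 306--352.

\bibitem[Joh69]{Joh69} J. Johnson,
\emph{K\"ahler differentials and differential algebra}, Ann. of Math. \textbf{89} (1969), 92--98.

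\bibitem[KV89]{KV89} I.~S. Krasil'shchik and A.~M. Vinogradov,
\emph{Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations},
Acta Appl. Math. \textbf{15} (1989), 161--209.

\bibitem[KW81]{KW81} B.~A. Kupershmidt and G. Wilson,
\emph{Modifying Lax equations and the second Hamiltonian structure}, Invent. Math. \textbf{62} (1981), 403--436.

\bibitem[Mar93]{Mar93} M. Marvan,
\emph{On zero-curvature representations of partial differential equations},
in: Differential Geometry and its Applications (Opava, 1992), Silesian Univ., Opava, 1993, 103--122.

\bibitem[MSS91]{MSS91} A.~V. Mikhailov, A.~B. Shabat and V.~V. Sokolov,
\emph{The symmetry approach to classification of integrable equations}, in: What is Integrability?, Springer, 1991, 115--184.

\bibitem[OS86]{OS86} A.~Yu. Orlov and E.~I. Schulman,
\emph{Additional symmetries for integrable equations and conformal algebra representation}, Lett. Math. Phys. \textbf{12} (1986), 171--179.

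\bibitem[RS21]{RS21} A.~G. Rasin and J. Schiff,
\emph{Four symmetries of the KdV equation}, arXiv:2108.01550.

\bibitem[TU14]{TU14} C.-L. Terng and K. Uhlenbeck,
\emph{Tau functions and Virasoro actions for soliton hierarchies}, arXiv:1405.4043.

\bibitem[WE75]{WE75} H.~D. Wahlquist and F.~B. Estabrook,
\emph{Prolongation structures of nonlinear evolution equations}, J. Math. Phys. \textbf{16} (1975), 1--7.

\end{thebibliography}

\end{document}
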